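# The algebraic K-theory of integral quantized coordinate rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected, simply-connected complex simple algebraic group of rank $r$. We compute the algebraic K-theory of Lusztig's form $R_q[G]_\Bbbk$ over every regular ring $\Bbbk$ and for every unit $q^{1/2}\in\Bbbk$, roots of unity included. It is a free $K_*(\Bbbk)$-module with $\binom rp$ generators in degree $p$, so it does not depend on $q$. In particular, when $\Bbbk$ is a field or $\mathbb Z[q^{\pm1/2}]$, all finitely generated projective $R_q[G]_\Bbbk$-modules are stably free. The proof has two parts. An integral Bruhat decomposition shows that K-theory commutes with change of $\Bbbk$. The $R$-matrix is then used to lift products of classes from $q=1$, although the tensor product that defines them is not available for other $q$.

## 1. Introduction

### 1.1. Background

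Put $\mathbb A=\mathbb Z[q^{\pm1/2}]$ and $\mathbb K=\mathbb Q(q^{1/2})$. Lusztig [Lus] defined a Hopf algebra $R_q[G]_{\mathbb A}$, and hence an algebra $R_q[G]_\Bbbk$ for each commutative $\mathbb A$-algebra $\Bbbk$. Oya, Qin and Yakimov [OQY] identified all of these algebras with partially compactified upper quantum cluster algebras. Dey [Dey] has since proved generation by quantum minors in the remaining type $F_4$ for generic $q$, and Fei and Liu [FL] have identified the common triangular basis with Kashiwara's basis.

Two central problems in this direction are positivity for arbitrary skew-symmetrizable quantum seeds (see [Tan]) and the question whether all real elements of the dual canonical basis are cluster monomials. We do not solve either of them. We instead determine the K-theory of the whole family $R_q[G]_\Bbbk$.

For $q=1$ the answer is due to Levine [Lev]: a basis is given by products of the classes in $K_1$ of the fundamental representations. The closest quantum results concern other theories. Neshveyev and Tuset [NT], extending work of Nagy, proved that the $C^*$-algebras of the compact forms are KK-equivalent for all $q\in(0,1]$. Feng and Tsygan [FT] computed cyclic homology for a formal parameter.

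Independence of $q$ is not a formal matter for algebraic K-theory. It fails for the quantum torus of each seed, because a nontrivial power of $q$ is a commutator there and so vanishes in $K_1$.

### 1.2. Results on K-theory

Let $u^{(i)}$ be the invertible matrix formed by the matrix coefficients of the $i$-th fundamental representation.

**Theorem A (= Theorem 5.4).** *There are classes $\beta_J\in K_{|J|}(R_q[G]_{\mathbb A})$, indexed by the subsets $J\subseteq[1,r]$, whose images form a $K_*(\Bbbk)$-basis of $K_*(R_q[G]_\Bbbk)$ for every regular $\mathbb A$-algebra $\Bbbk$. Thus*
$$K_n(R_q[G]_\Bbbk)\cong\bigoplus_{p=0}^{r}K_{n-p}(\Bbbk)^{\oplus\binom rp}.$$
*One can take $\beta_\emptyset$ to be the class of the free module of rank one and $\beta_{\{i\}}=[u^{(i)}]$.*

By [OQY, Corollary 4.2], this is also the K-theory of the partially compactified upper cluster algebra of a Berenstein–Zelevinsky seed for $(w_0,w_0)$.

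The algebra $R_q[G]_\Bbbk$ is graded by the weight lattice $P$, and its degree zero part quantizes $G/T$. The K-theory $K^P$ of graded modules has a Schubert basis.

**Theorem B (= Theorem 4.1).** *For every regular $\mathbb A$-algebra $\Bbbk$, the $K_*(\Bbbk)$-module $K^P_*(R_q[G]_\Bbbk)$ is free on classes indexed by the Weyl group. As a $\mathbb Z[P]$-module it is isomorphic to $K_0(G/B)\otimes K_*(\Bbbk)$.*

### 1.3. Results on the ring structure

The proofs need the following facts for all $q$ and in all characteristics.

**Theorem C (= Lemma 2.2, Propositions 3.2 and 3.3, Theorem 3.4).** *Let $\Bbbk$ be a commutative Noetherian $\mathbb A$-algebra.*

1. *The ring $R_q[G]_\Bbbk$ is Noetherian.*
2. *Its prime spectrum is covered by Bruhat cells indexed by the Weyl group. The algebra of each cell has a filtration whose associated graded ring is obtained from $\Bbbk$ by skew polynomial and skew Laurent extensions.*
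3. *Its global dimension is at most $\dim G+\operatorname{gl.dim}\Bbbk$.*

Over fields, with restrictions on $q$ or on $G$, such results are due to Joseph [Jos], De Concini–Lyubashenko [DL], Levasseur–Stafford [LS], Brown–Goodearl [BG] and Goodearl–Zhang [GZ]. Our proof of Theorem C adapts their methods to $\mathbb A$. The main new step of the paper is Proposition 5.3.

### 1.4. Convention

A *regular ring* is a commutative Noetherian ring of finite global dimension. Modules are left modules. We regard $\mathbb Z$ and $\mathbb C$ as $\mathbb A$-algebras through $q^{1/2}\mapsto1$. The symbol $q^*$ stands for an unspecified integer power of $q$, and $a,b$ *$q$-commute* if $ab=q^*ba$. We write $R=R_q[G]_{\mathbb A}$, and $L_\Bbbk=L\otimes_{\mathbb A}\Bbbk$ for any $\mathbb A$-module $L$.

## 2. Background on quantized coordinate rings

### 2.1. Integral forms

We follow the conventions of [OQY, Section 2]. Thus $W$ is the Weyl group, $Q\subseteq P$ is the root lattice, $\varpi_1,\dots,\varpi_r$ are the fundamental weights and $\rho$ is their sum. Short roots have square length $2$, so $(Q,P)\subseteq\mathbb Z$. The quantum group $U$ is defined over $\mathbb K$, with
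$$\Delta X_i^+=X_i^+\otimes1+K_i\otimes X_i^+,\qquad \Delta X_i^-=X_i^-\otimes K_i^{-1}+1\otimes X_i^-.$$
Its divided power form is $U_{\mathbb A}$. A *lattice* is a $U_{\mathbb A}$-stable $\mathbb A$-form, having a basis of weight vectors, of a finite dimensional type one module. The irreducible module $V(\lambda)$ contains the lattice $V(\lambda)_{\mathbb A}=U_{\mathbb A}v_\lambda$. Its extremal vectors are $v_{w\lambda}$, and the dual functionals are $\xi_{w\lambda}\in V(\lambda)^\vee_{\mathbb A}$.

A functional $\xi$ has *type* $\mu$ if it vanishes on all weight spaces except that of weight $\mu$. For $x\in U$ put $(\xi x)(v)=\xi(xv)$. The matrix coefficient $c(\xi,v)$ is the function $x\mapsto\xi(xv)$, and
$$c(\xi,v)c(\xi',v')=c(\xi\boxtimes\xi',v\otimes v'),\qquad(\xi\boxtimes\xi')(a\otimes a')=\xi(a)\xi'(a').$$
The algebra $R$ consists of the matrix coefficients that map $U_{\mathbb A}$ into $\mathbb A$. We use the following results of Lusztig [Lus]; see [OQY, Section 2.3].

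- $R$ is a Hopf algebra and a free $\mathbb A$-module, and $R_{\mathbb C}=\mathbb C[G]$.
- $R$ is generated by the elements $c(\xi,v_{\varpi_i})$ and $c(\xi,v_{w_0\varpi_i})$ with $\xi\in V(\varpi_i)^\vee_{\mathbb A}$.

In particular $R$ is spanned by matrix coefficients of lattices. It is graded by
$$\Gamma=\{(\mu,\nu)\in P\times P\mid\mu-\nu\in Q\},$$
where $c(\xi,v)$ has bidegree $(\mu,\nu)$ if $\xi$ has type $\mu$ and $v$ has weight $\nu$. The *$P$-grading* is the grading by $\nu$.

Given a weight basis $b_1,\dots,b_n$ of $V(\lambda)_{\mathbb A}$, put $u_{ij}=c(b_i^*,b_j)$. The antipode $S$ is bijective on $R$, and the matrices $u$ and $u^T$ have inverses $S(u)$ and $S^{-1}(u)^T$. The identity
$$\sum_kS(u_{jk})u_{kj}=1\tag{2.1}$$
shows that $R$ is strongly $P$-graded.

The algebra $U_{\mathbb A}$ acts on $R$ by $x\triangleright c(\xi,v)=c(\xi,xv)$. The $U^+_{\mathbb A}$-invariants form the subalgebra
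$$R^+=\bigoplus_{\lambda\in P^+}R^+_\lambda,\qquad R_\lambda^+=c(V(\lambda)^\vee_{\mathbb A},v_\lambda).$$
By (2.1), $RR^+_\lambda=R$ for all $\lambda\in P^+$.

### 2.2. Commutation relations

After adjoining a root of $q$, the braiding is
$$\mathcal R(v\otimes v')=q^{-(\operatorname{wt}v,\operatorname{wt}v')}\,\Theta(v'\otimes v),\qquad\Theta=1+\sum_{\alpha>0}\Theta_\alpha.$$
The product formula for $\Theta$ gives
$$\Theta_\alpha\in(q-q^{-1})\,U^-_{\mathbb A,-\alpha}\otimes U^+_{\mathbb A,\alpha}.\tag{2.2}$$
See [Jan, Chapter 7 and 8.30].

**Lemma 2.1.** *Let $c(\xi,v)$ and $c(\xi',v')$ be matrix coefficients of lattices, of bidegrees $(\mu,\nu)$ and $(\mu',\nu')$. Suppose that $v$ is a highest weight vector or that $v'$ is a lowest weight vector. Then*
$$c(\xi',v')c(\xi,v)=q^{(\nu,\nu')-(\mu,\mu')}c(\xi,v)c(\xi',v')+\sum_k c(\xi x_k,v)\,c(\xi'y_k,v'),\tag{2.3}$$
*where $x_k\in U^+_{\mathbb A}$ and $y_k\in U^-_{\mathbb A}$ have opposite nonzero weights.*

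*Proof.* By the hypothesis, $\mathcal R(v\otimes v')=q^{-(\nu,\nu')}v'\otimes v$. Apply $\xi'\boxtimes\xi$ to the identity $z\mathcal R(v\otimes v')=\mathcal R(z(v\otimes v'))$ for $z\in U$. ∎

If $x_k$ has weight $\alpha$, then $\xi x_k$ has type $\mu-\alpha$ and $\xi'y_k$ has type $\mu'+\alpha$. Let $\Xi\subseteq V(\lambda)_{\mathbb A}^\vee$ be graded by type and stable under $U^+_{\mathbb A}$. Then (2.3) and induction on the type give
$$R\,c(\Xi,v_\lambda)=c(\Xi,v_\lambda)\,R.\tag{2.4}$$

**Lemma 2.2.** *If $\Bbbk$ is Noetherian, so is $R_\Bbbk$. The ring $R^+_{\mathbb K}$ is Noetherian.*

*Proof.* Take the generators from Section 2.1, with $\xi$ running over dual weight bases. To $\xi$ of type $\mu$ attach the integer $h=\langle2\rho^\vee,\mu\rangle$. Choose a strictly increasing, strictly concave function $\varphi$ with positive integer values on an interval of integers containing all the numbers $\pm h$. Filter $R_\Bbbk$ by giving $c(\xi,v_{\varpi_i})$ degree $\varphi(h)$ and $c(\xi,v_{w_0\varpi_i})$ degree $\varphi(-h)$.

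The extra terms in (2.3) replace $(h,h')$ by $(h-a,h'+a)$ with $a>0$. For two generators of the same kind, apply (2.3) with $h\le h'$. The extra terms then have smaller degree by concavity. For generators of different kinds, take $v$ highest and $v'$ lowest. The extra terms then have smaller degree by monotonicity.

So the associated graded ring is generated by finitely many $q$-commuting elements, and it is Noetherian. The same argument applies to $R^+_{\mathbb K}$, which is generated by the elements of the first kind. ∎

### 2.3. Demazure modules and quantum unipotent rings

Put $V_w(\lambda)=U_{\mathbb A}^+v_{w\lambda}$. We use three standard facts [Kas].

- $V_w(\lambda)$ is a direct summand of the $\mathbb A$-module $V(\lambda)_{\mathbb A}$.
- $v_{y\rho}\in V_w(\rho)$ if and only if $y\le w$.
- Let $w=s_{i_1}\cdots s_{i_l}$ be reduced, and let $U_i$ be the minimal parabolic Hopf subalgebras of $U$. Then $V_w(\lambda)_{\mathbb K}=U_{i_1}\cdots U_{i_l}v_\lambda$.

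Define
$$I_w=\bigoplus_\lambda c(V_w(\lambda)^\perp,v_\lambda)\subseteq R^+,\qquad c_{w,\lambda}=c(\xi_{w\lambda},v_\lambda),\qquad c_w=c_{w,\rho}.$$
Then $c_{w,\lambda}c_{w,\mu}=c_{w,\lambda+\mu}$, so inverting $c_w$ inverts every $c_{w,\lambda}$.

By (2.4), $RI_w=I_wR$ is an ideal. The subspace $U_{i_1}\cdots U_{i_l}$ is a subcoalgebra. Its annihilator is therefore an ideal of $R$, and it meets $R^+$ in $I_w$. Hence
$$RI_w\cap R^+=I_w.\tag{2.5}$$
By (2.3), $c_w$ $q$-commutes with all bihomogeneous elements modulo $RI_w$.

Let $\mathcal N$ be the graded $\mathbb A$-dual of $U^+_{\mathbb A}$. Write $\Delta x=\sum x'K_{|x''|}\otimes x''$, where $|\cdot|$ is the degree in $Q^+$, and multiply by $(\phi\phi')(x)=\sum\phi(x')\phi'(x'')$. Let $\mathcal N(w)$ consist of those elements of $\mathcal N$ that have the form
$$\phi_\xi:x\mapsto\xi(xv_{w\lambda})$$
for some $\lambda$ and some $\xi\in V(\lambda)^*$. This is the dual integral form of the quantum Schubert cell algebra [Yak, GY], and $\mathcal N(w_0)=\mathcal N$.

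Call a ring a *tower of length $m$* over a subring if it is obtained from it by $m$ skew polynomial extensions $[x;\sigma,\delta]$ with $\sigma$ bijective. By the dual PBW basis and the Levendorskii–Soibelman relations [Kim, GY], $\mathcal N(w)$ is a tower of length $\ell(w)$ over $\mathbb A$, on homogeneous generators of positive degree.

The product formula for matrix coefficients gives $\phi_{\xi\boxtimes\xi'}=q^{(w\lambda,|\phi_{\xi'}|)}\phi_\xi\phi_{\xi'}$ for $\xi\in V(\lambda)^*$. So $c(\xi,v_\lambda)\mapsto\phi_\xi z^\lambda$ defines an isomorphism
$$(R^+/I_w)[c_w^{-1}]\cong\mathcal N(w)[z^\lambda\mid\lambda\in P],\qquad z^\lambda\phi=q^{(w\lambda,|\phi|)}\phi z^\lambda,\tag{2.6}$$
which sends $c_{w,\lambda}$ to $z^\lambda$. Indeed, since $V_w(\lambda)$ is a direct summand, the image of $R^+_\lambda$ consists of all $\phi z^\lambda$ such that $\phi\in\mathcal N$ kills the annihilator of $v_{w\lambda}$. These $\phi$ form a saturated submodule of $\mathcal N$. Consequently
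$$R^+/(I_w+R^+c_w)\ \text{ has no $\mathbb A$-torsion.}\tag{2.7}$$

Restricting $c(\xi,v_\lambda)$ to $U^-_{\mathbb A}$ shows in the same way that $R^+[c_e^{-1}]$ is a skew Laurent extension of $\mathcal N^{\rm op}$ in $r$ variables.

### 2.4. K-theory

We write $K(A)$ and $K'(A)$ for the connective K-theory spectra of finitely generated projective modules and of all finitely generated modules. A superscript indicates graded modules. For a $\Bbbk$-algebra $A$, these spectra are modules over the commutative ring spectrum $K(\Bbbk)$.

Besides the additivity, resolution, dévissage and localization theorems of [Qui], we use the following results.

**(K1)** [Qui, §6, Theorem 7] Let $A$ have an exhaustive $\mathbb N$-filtration such that $F_0A$ and $\operatorname{gr}A$ are Noetherian of finite global dimension. Then so is $A$, and $K(F_0A)\to K(A)$ is an equivalence.

**(K2)** [Qui, §6, Theorem 8] If $A$ is Noetherian of finite global dimension, then
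$$K_*(A[t_1^{\pm1},\dots,t_m^{\pm1}])=\bigoplus_{j_1<\dots<j_p}\{t_{j_1}\}\cdots\{t_{j_p}\}\,K_*(A),$$
where $\{t\}$ is the class of $t$ in $K_1$.

**(K3)** [Lev] The products $[u^{(i_1)}]\cdots[u^{(i_p)}]$ with $i_1<\dots<i_p$ form a basis of $K_*(\mathbb C[G])$ over $K_*(\mathbb C)$.

## 3. Bruhat cells over commutative rings

### 3.1. The algebra of a cell

Define
$$R_w=(R/RI_w)[c_w^{-1}].$$
This quantizes $B^+wB^+$. We also need the open set $B^-B^+$.

**Lemma 3.1.** *The powers of $c_e$ form a left and right denominator set in $R$.*

*Proof.* Taking $\xi'=\xi_\rho$ in (2.3) shows that $c_e$ $q$-commutes with the bihomogeneous elements of $R^+$. For $f=c(\xi',v')$, the same relation gives
$$fc_e=q^*c_ef+\sum s_kf_k,$$
where $s_k\in R^+$, $f_k=c(\xi'y_k,v')$, and $\xi'y_k$ has larger type than $\xi'$. Descending induction on the type yields $fc_e^m\in c_eR$ and $c_e^mf\in Rc_e$ for large $m$. This is the Ore condition, and Ore sets in Noetherian rings are denominator sets. ∎

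For a $P$-graded algebra $C$, let $\mathcal N\mathbin{\underline\otimes}C$ be $\mathcal N\otimes_{\mathbb A}C$ with the product
$$(\phi\otimes b)(\phi'\otimes b')=q^{(\deg b-|\phi|,\,|\phi'|)}\,\phi\phi'\otimes bb'.$$
It is $P$-graded by $\deg b-|\phi|$ and $\mathbb N$-graded by the height of $|\phi|$. The next result is an integral factorization of the kind studied in [BS].

**Proposition 3.2.** *Let $(A,C)$ be either $\big(R_w,\,(R^+/I_w)[c_w^{-1}]\big)$ or $\big(R[c_e^{-1}],\,R^+[c_e^{-1}]\big)$. Then $A$ has an exhaustive $\mathbb N$-filtration by $P$-graded submodules such that*
$$F_0A=C,\qquad\operatorname{gr}A\cong\mathcal N\mathbin{\underline\otimes}C.$$
*In particular $A$ is free over $\mathbb A$, and this description survives any base change.*

*Proof.* In the second case put $w=e$. Sending $f$ to the map $x\mapsto x\triangleright f$ on $U_{\mathbb A}^+$ defines a ring homomorphism $\delta:R\to\mathcal N\mathbin{\underline\otimes}R$. Since $\delta(s)=1\otimes s$ for $s\in R^+$, it induces a homomorphism $\delta:A\to\mathcal N\mathbin{\underline\otimes}A$. The latter describes the action of $U^+_{\mathbb A}$ on $A$ given by $x\triangleright(fc_w^{-m})=(x\triangleright f)c_w^{-m}$.

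Let $F_nA$ consist of the elements killed by every homogeneous $x\in U^+_{\mathbb A}$ of height greater than $n$. For $f\in F_nA$, let $\operatorname{sym}_n(f)$ be the component of $\delta(f)$ of height $n$. These maps form an injective ring homomorphism
$$\operatorname{sym}:\operatorname{gr}A\to\mathcal N\mathbin{\underline\otimes}F_0A.$$
We use the same notation for $R$, where $F_0R=R^+$.

Let $\phi\in\mathcal N$ have degree $\beta$ of height $n$. For sufficiently dominant $\lambda$ there is $v_\phi\in V(\lambda)_{\lambda-\beta}$ such that $xv_\phi=\phi(x)v_\lambda$ for all $x\in U^+_\beta$. The triangular decomposition of $U_{\mathbb A}$ gives $\xi_\lambda(U_{\mathbb A}v_\phi)\subseteq\mathbb A$. Moreover $\xi_{w\lambda}\in\xi_\lambda U^+_{\mathbb A}$. Hence
$$y_\phi:=c(\xi_{w\lambda},v_\phi)\in F_nR,\qquad\operatorname{sym}_n(y_\phi)=\phi\otimes c_{w,\lambda}.$$
Since $c_{w,\lambda}$ is a unit of $F_0A$, the map $\operatorname{sym}$ is surjective.

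It remains to identify $F_0A$. The map $C\to F_0A$ is injective by (2.5) and exactness of localization. Let $a\in F_0A$. Choose $n$ minimal such that some $c_{w,\mu}a$ is the image of an element $f\in F_nR$.

Suppose that $n>0$. Write $\operatorname{sym}_n(f)=\sum\phi_k\otimes s_k$, where the $\phi_k$ belong to a homogeneous basis and $s_k\in R^+$. The image of $f$ lies in $F_0A$, so each $s_k$ maps to zero in $A$. For sufficiently dominant $\lambda$, the element
$$c_{w,\lambda}f-\sum_kq^{(\lambda,|\phi_k|)}y_{\phi_k}s_k$$
lies in $F_{n-1}R$ and maps to $c_{w,\lambda+\mu}a$. This contradicts minimality. So $n=0$ and $a\in C$. ∎

### 3.2. The cells cover the spectrum

**Proposition 3.3.** *Let $\Bbbk$ be any commutative $\mathbb A$-algebra, and let $\mathfrak p$ be a prime ideal of $R_\Bbbk$. There is $w\in W$ such that $\mathfrak p$ contains the image of $I_w$ but not that of $c_w$.*

*Proof.* We first recall Joseph's argument over $\mathbb K$. Let $\mathfrak q$ be a prime ideal of $R^+_{\mathbb K}$ that contains no $R^+_\lambda$. Call a bihomogeneous element $c(\xi,v_\lambda)\notin\mathfrak q$ *primitive* if $c(\xi x,v_\lambda)\in\mathfrak q$ for all $x\in U^+$ of positive weight. Primitive elements exist for every $\lambda$. By (2.3) they are normal modulo $\mathfrak q$, so they are not zero divisors modulo $\mathfrak q$.

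Take two primitive elements, of bidegrees $(\mu,\lambda)$ and $(\mu',\lambda')$, and apply (2.3) in both orders. Since $q$ is not a root of unity, we obtain $(\mu,\mu')=(\lambda,\lambda')$.

Comparing a primitive element of $R^+_\rho$ with itself shows that its type is $y\rho$ for some $y\in W$. Any other primitive element then satisfies $(\rho,y^{-1}\mu')=(\rho,\lambda')$. So $\mu'=y\lambda'$, and the element is a multiple of $c_{y,\lambda'}$. In particular $c_y\notin\mathfrak q$. Also $I_y\subseteq\mathfrak q$, because an element of $I_y\setminus\mathfrak q$ of minimal type in its $P$-degree would be primitive.

Now fix $w$ and put
$$\mathfrak m=\bigoplus_{\lambda\in\rho+P^+}R^+_\lambda,\qquad\mathfrak n=\mathfrak m\prod_{y<w}I_y,$$
with the product taken in any order. Let $\mathfrak q$ be a prime of $R^+_{\mathbb K}$ containing $I_w$ and $c_w$. If $\mathfrak q$ contains some $R^+_\lambda$, it contains a power of $\mathfrak m$, and hence $\mathfrak m$. Otherwise the element $y$ above satisfies $c_y\notin I_w$ and $y\ne w$, so $y<w$. In both cases $\mathfrak n\subseteq\mathfrak q$.

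Since $R^+_{\mathbb K}$ is Noetherian, some power $\mathfrak n^k$ lies in $(I_w+R^+c_w)_{\mathbb K}$. By (2.7), the inclusion
$$\mathfrak n^k\subseteq I_w+R^+c_w\tag{3.1}$$
already holds over $\mathbb A$.

Finally, choose $w$ minimal such that $\mathfrak p$ contains $I_w$. This is possible because $I_{w_0}=0$. Suppose that $c_w\in\mathfrak p$. We have $R\mathfrak m=R$ and $RI_y=I_yR$, so (3.1) shows that $\mathfrak p$ contains $\big(\prod_{y<w}RI_y\big)^k$. As $\mathfrak p$ is prime and proper, it contains $I_y$ for some $y<w$. This is a contradiction. ∎

### 3.3. Global dimension

**Theorem 3.4.** *For every commutative $\mathbb A$-algebra $\Bbbk$,*
$$\operatorname{gl.dim}R_\Bbbk\le\dim G+\operatorname{gl.dim}\Bbbk.$$

*Proof.* The counit sends $c_e$ to $1$, so the trivial module $\mathbb A$ is a module over $A=R[c_e^{-1}]$. By Proposition 3.2 and Section 2.3, $\operatorname{gr}A$ is obtained from $\mathbb A$ by $2\ell(w_0)+r=\dim G$ skew polynomial or skew Laurent extensions. Each extension raises the projective dimension of a module by at most one [MR, §7.5]. Hence, by [MR, §7.6],
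$$\operatorname{pd}_A\mathbb A\le\operatorname{pd}_{\operatorname{gr}A}\mathbb A\le\dim G.$$
The ring $A$ is flat over $R$, so $\mathbb A$ has flat dimension at most $\dim G$ over $R$. Since $R$ is Noetherian, $\mathbb A$ has a projective resolution $X_\bullet$ of at most that length.

This resolution splits over $\mathbb A$. Let $L$ be an $R_\Bbbk$-module that is projective over $\Bbbk$. Then $X_\bullet\otimes_{\mathbb A}L$, with the diagonal action, resolves $L$. Its terms are projective over $R_\Bbbk$, because the antipode identifies the diagonal action on $R\otimes_{\mathbb A}L$ with the action on the first factor. For a general module, apply this to its syzygy of order $\operatorname{gl.dim}\Bbbk$. ∎

## 4. K-theory and change of the base ring

Throughout this section $\Bbbk$ is a regular $\mathbb A$-algebra. By Lemma 2.2 and Theorem 3.4, $K$ and $K'$ agree for $R_\Bbbk$, both for graded and for ungraded modules.

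### 4.1. Graded modules

Let $o_w\in K_0^P(R)$ be the class of $R/RI_w$.

**Theorem 4.1.** *The images of the classes $o_w$, $w\in W$, form a basis of $K^P_*(R_\Bbbk)$ over $K_*(\Bbbk)$. As $\mathbb Z[P]$-modules,*
$$K_*^P(R_\Bbbk)\cong K_0(G/B)\otimes K_*(\Bbbk).$$

*Proof.* Order the dual canonical basis $\xi_1,\dots,\xi_m$ of $V(\rho)^\vee_{\mathbb A}$ so that the heights of the types do not decrease. Put
$$a_j=c(\xi_j,v_\rho),\qquad C_j=R_\Bbbk/(a_1,\dots,a_{j-1}).$$
Then $C_1=R_\Bbbk$, and $C_{m+1}=0$ by (2.1). By (2.3), $a_j$ $q$-commutes with the bihomogeneous elements of $C_j$. Localization and dévissage give fibre sequences of $K(\Bbbk)$-modules
$$K'^P(C_{j+1})\to K'^P(C_j)\to K'^P(C_j[a_j^{-1}]).\tag{4.1}$$

Define $j(w)$ by $a_{j(w)}=c_w$. All weights of $V_w(\rho)$ are at least $w\rho$, so $a_i\in I_w$ for $i<j(w)$. Thus, if $\mathfrak p$ and $w$ are as in Proposition 3.3, then $j(w)$ is the first index $j$ with $a_j\notin\mathfrak p$.

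It follows that $C_j[a_j^{-1}]$ has no prime ideals, and so is zero, unless $j=j(w)$ for some $w$. For $j=j(w)$, all of its prime ideals contain $I_w$. Then $I_w$ generates a nilpotent ideal with quotient $(R_w)_\Bbbk$, and the third term of (4.1) is $K'^P((R_w)_\Bbbk)$.

The ring $R_w$ has a unit in each $P$-degree. Its graded modules are therefore equivalent to modules over its degree zero part $R_w^0$. By Proposition 3.2 and (2.6), $F_0R_w^0=\mathcal N(w)$, and $\operatorname{gr}R_w^0$ is a twist of $\mathcal N\otimes\mathcal N(w)$ by a bicharacter. Both are towers over $\mathbb A$. Applying (K1) twice gives
$$K(\Bbbk)\simeq K(\mathcal N(w)_\Bbbk)\simeq K'((R^0_w)_\Bbbk).$$
So the homotopy groups of the third term of (4.1) form a free $K_*(\Bbbk)$-module on the class $[(R_w)_\Bbbk]$.

The image of $o_w$ in $K_0^P(R_\Bbbk)$ is
$$\sum_i(-1)^i\big[\operatorname{Tor}_i^{\mathbb A}(R/RI_w,\Bbbk)\big].$$
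Each of these modules is a module over $C_{j(w)}$. Since $R_w$ is free over $\mathbb A$, the sum becomes $[(R_w)_\Bbbk]$ when $c_w$ is inverted. Hence the long exact sequences of (4.1) break into split short exact sequences, and the first assertion follows by descending induction on $j$.

Apply this to $\mathbb A$ and to $\mathbb C$, both of which have $K_0=\mathbb Z$. We obtain $P$-equivariant isomorphisms
$$K_0^P(R)\cong K^P_0(\mathbb C[G])=K_0(G/T)\cong K_0(G/B).$$
The second assertion follows. ∎

### 4.2. Forgetting the grading

**Theorem 4.2.** *The natural map $K(R)\otimes_{K(\mathbb A)}K(\Bbbk)\to K(R_\Bbbk)$ is an equivalence.*

*Proof.* Put $P_k=P/(\mathbb Z\varpi_1+\dots+\mathbb Z\varpi_k)$. We prove the corresponding statement for $P_k$-graded modules by induction on $k$, using an argument of Van den Bergh [VdB]. The case $k=0$ is Theorem 4.1, and the case $k=r$ is the assertion.

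Adjoin a central variable $t$ of degree $\varpi=\varpi_{k+1}\in P_k$. Setting $t=1$ identifies $P_k$-graded $R_\Bbbk[t^{\pm1}]$-modules with $P_{k+1}$-graded $R_\Bbbk$-modules. Localization and dévissage therefore give a fibre sequence
$$K^{P_k}(R_\Bbbk)\to K^{P_k}(R_\Bbbk[t])\to K^{P_{k+1}}(R_\Bbbk).$$
It is natural in $\Bbbk$, because on perfect complexes the first functor sends $L$ to the cone of $t$ on $L[t]$.

Both $R_\Bbbk$ and $R_\Bbbk[t]$ are strongly $P_k$-graded. Their graded modules are equivalent to modules over their degree zero parts
$$(R_\Bbbk)_0\quad\text{and}\quad\bigoplus_{n\ge0}(R_\Bbbk)_{-n\varpi}\,t^n.$$
These two rings are therefore Noetherian of finite global dimension. By (K1), the functor $L\mapsto L[t]$ induces an equivalence $K^{P_k}(R_\Bbbk)\simeq K^{P_k}(R_\Bbbk[t])$.

So the first two terms of the fibre sequence commute with base change, and hence so does the third. ∎

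## 5. Lifting the classical generators

Let $\pi:R\to\bar R=R_{\mathbb Z}$ be the specialization at $q^{1/2}=1$. The ring $\bar R$ is commutative, so $K_*(\bar R)$ is a ring. We show that the products in (K3) lift along $\pi$.

### 5.1. Two matrix representations

For $\gamma\in\operatorname{Hom}(\Gamma,\mathbb Z)$, let $\sigma_\gamma$ be the automorphism of $R$ that multiplies an element of bidegree $(\mu,\nu)$ by $q^{\gamma(\mu,\nu)}$.

Fix $\lambda\in P^+$ and a basis $b_1,\dots,b_n$ of $V(\lambda)_{\mathbb A}$ whose weights $\eta_1,\dots,\eta_n$ are ordered by height. Let $u$ be its matrix of coefficients.

**Lemma 5.1.** *There are $\mathbb A$-algebra homomorphisms $\psi,\psi':R\to\operatorname{Mat}_n(R)$ with the following properties.*

1. *$u^T\psi(f)=\psi'(f)u^T$ for all $f\in R$.*
2. *Under $\pi$, both $\psi(f)$ and $\psi'(f)$ become the scalar matrix $\pi(f)$.*
3. *Both are triangular of the same shape. Their diagonal entries are $\sigma_{\gamma_j}$ and $\sigma_{\gamma'_j}$, where $\sum_j\gamma_j=\sum_j\gamma_j'$.*

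*Proof.* For $f=c(\xi,v)$ put
$$\ell_{ij}(f)=(\xi\boxtimes b_i^*)\big(\mathcal R(b_j\otimes v)\big).$$
Naturality of $\mathcal R$ makes this well defined. The hexagon identity gives $\ell(fg)=\ell(g)\ell(f)$, so $\ell^T$ is multiplicative. The fact that $\mathcal R$ commutes with $U$ reads, in Sweedler notation,
$$\sum_k\ell_{ik}(f_{(1)})\,u_{kj}f_{(2)}=\sum_kf_{(1)}u_{ik}\,\ell_{kj}(f_{(2)}).\tag{5.1}$$

For $f$ of bidegree $(\mu,\nu)$ define
$$\psi(f)=q^{(\lambda,\nu)}\,\ell(f_{(1)})^Tf_{(2)},\qquad\psi'(f)=q^{(\lambda,\nu)}\,f_{(1)}\,\ell(f_{(2)})^T.$$
Both maps are multiplicative, and (5.1) is assertion (1).

Each $\eta_j$ lies in $\lambda+Q$, and all degrees occurring in $f_{(1)}$ and $f_{(2)}$ lie in $\nu+Q$. So the factor $q^{(\lambda,\nu)}$ cancels the fractional powers of $q$. Now (2.2) shows that the entries lie in $R$, and it also proves (2).

Finally, $\ell_{ij}=0$ unless $i=j$ or $\eta_i>\eta_j$. The diagonal entries are given by
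$$\gamma_j(\mu,\nu)=(\lambda,\nu)-(\eta_j,\mu),\qquad\gamma_j'(\mu,\nu)=(\lambda-\eta_j,\nu).$$
The weight $\sum_j\eta_j$ is $W$-invariant, hence zero. This proves (3). ∎

### 5.2. Relative classes

For a ring homomorphism $\tau:A\to\bar A$, let $K(\tau)$ be the homotopy fibre of $K(A)\to K(\bar A)$. There is an exact sequence
$$K_{p+1}(A)\to K_{p+1}(\bar A)\xrightarrow{\ \partial\ }K_p(\tau)\to K_p(A).$$

Let $F,F'$ be exact functors from finitely generated projective $R$-modules to finitely generated projective $A$-modules. Let $\alpha:\bar F\to\bar F'$ be an isomorphism of their base changes to $\bar A$. Then $\alpha$ gives a null-homotopy of $\tau_*(F-F')$, and hence a homomorphism
$$[F,F',\alpha]:K_p(R)\to K_p(\tau).$$
These homomorphisms have the following properties.

- **(a)** Concatenating homotopies gives $[F,F',\alpha]+[F',F'',\alpha']=[F,F'',\alpha'\alpha]$. If $\alpha$ lifts to an isomorphism $F\to F'$, then $[F,F',\alpha]=0$.
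- **(b)** They are additive on short exact sequences of triples. Indeed, the construction factors through the K-theory of the exact category of triples $(L,L',\bar L\cong\bar L')$, where the additivity theorem applies.
- **(c)** If $F=F'$, then $\alpha$ is a self-homotopy and defines a map $K_p(R)\to K_{p+1}(\bar A)$. Up to sign, $[F,F,\alpha]$ is the composite of this map with $\partial$.

We identify a ring homomorphism with its functor of extension of scalars. Since $\pi\sigma_\gamma=\pi$, we may put
$$\theta_\gamma=[\sigma_\gamma,\mathrm{id},1]:K_p(R)\to K_p(\pi).$$
The next lemma is where we use the square root of $q$ in $\mathbb A$.

**Lemma 5.2.** *The map $\gamma\mapsto\theta_\gamma$ is additive.*

*Proof.* Let $\iota:R\to R[t^{\pm1}]$ be the inclusion. Let $\delta_\gamma:R\to R[t^{\pm1}]$ multiply an element of bidegree $(\mu,\nu)$ by $t^{2\gamma(\mu,\nu)}$. Both maps are sections of the evaluation $\mathrm{ev}:t\mapsto1$.

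The substitution $t\mapsto q^{1/2}$, together with $\pi$, gives a map $K(\mathrm{ev})\to K(\pi)$. It carries $[\delta_\gamma,\iota,1]$ to $\theta_\gamma$. Since $\mathrm{ev}$ splits, $K_p(\mathrm{ev})$ embeds in $K_p(R[t^{\pm1}])$. So it suffices to show that $\delta_{\gamma*}-\iota_*$ is additive in $\gamma$.

Choose a basis $e_1,\dots,e_m$ of $\Gamma$. The grading defines a homomorphism $R\to R[t_1^{\pm1},\dots,t_m^{\pm1}]$. By (K2), it sends $x\in K_p(R)$ to an element
$$x+\sum_i\{t_i\}x_i+\sum_{i<j}\{t_i\}\{t_j\}x_{ij}+\cdots,$$
whose coefficients lie in $K_*(R)$. We obtain $\delta_{\gamma*}x$ by substituting $\{t_i\}\mapsto2\gamma(e_i)\{t\}$. Graded commutativity gives $2\{t\}^2=0$, so all terms with at least two symbols vanish. Thus
$$\delta_{\gamma*}x-\iota_*x=\sum_i2\gamma(e_i)\{t\}x_i,$$
which is additive in $\gamma$. ∎

**Proposition 5.3.** *The image of $\pi_*:K_*(R)\to K_*(\bar R)$ is stable under multiplication by $[\bar u^T]\in K_1(\bar R)$.*

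*Proof.* Make the left module $R^n$ of row vectors into a bimodule by letting $f$ act on the right through $\psi(f)$. Let $F$ be the functor of tensoring with this bimodule. Define $F'$ from $\psi'$ in the same way. By Lemma 5.1(2), both $\bar F$ and $\bar F'$ are the functor $L\mapsto\bar R^n\otimes_{\bar R}\bar L$.

By Lemma 5.1(1), right multiplication by $u^T$ is an isomorphism $F'\to F$. Hence (a) gives
$$0=[F',F,\bar u^T]=[F',F',\bar u^T]+[F',F,1].$$

By Lemma 5.1(3), the coordinate flag filters both bimodules. Properties (b) and (a), followed by Lemma 5.2, give
$$[F',F,1]=\sum_j[\sigma_{\gamma_j'},\sigma_{\gamma_j},1]=\sum_j(\theta_{\gamma'_j}-\theta_{\gamma_j})=0.$$
Therefore $[F',F',\bar u^T]=0$.

The product on $K_*(\bar R)$ is induced by $\otimes_{\bar R}$. So the self-homotopy of $\bar R^n\otimes_{\bar R}(-)$ defined by $\bar u^T$ induces multiplication by $\pm[\bar u^T]$. By (c),
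$$\partial\big([\bar u^T]\cdot\pi_*x\big)=0\qquad\text{for all }x\in K_*(R).$$
By exactness, $[\bar u^T]\cdot\pi_*x$ lies in the image of $\pi_*$. ∎

### 5.3. Proof of the main theorem

**Theorem 5.4.** *For each $J\subseteq[1,r]$ there is a class $\beta_J\in K_{|J|}(R)$ whose image in $K_*(\mathbb C[G])$ is $\prod_{i\in J}[u^{(i)}]$. For any choice of such classes and any regular $\mathbb A$-algebra $\Bbbk$, they induce an equivalence*
$$\bigoplus_{J\subseteq[1,r]}\Sigma^{|J|}K(\Bbbk)\xrightarrow{\ \sim\ }K(R_\Bbbk).$$

*Proof.* Over $\mathbb C[G]$, the inverse transpose of $u^{(i)}$ is the matrix of the dual representation, which is again fundamental. So the classes $[(u^{(i)})^T]$ are the classes $-[u^{(i)}]$ in some order. Starting from $[R]\in K_0(R)$ and applying Proposition 5.3 repeatedly produces the classes $\beta_J$.

They define a map of $K(\mathbb A)$-modules
$$\bigoplus_J\Sigma^{|J|}K(\mathbb A)\to K(R).$$
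Let $Z$ be its cofibre, which is connective. By Theorem 4.2 and (K3),
$$Z\otimes_{K(\mathbb A)}K(\mathbb C)=0.$$

Suppose that $Z\ne0$, and let $n$ be minimal with $\pi_nZ\ne0$. Since $K_0(\mathbb A)=K_0(\mathbb C)=\mathbb Z$, we have
$$\pi_n\big(Z\otimes_{K(\mathbb A)}K(\mathbb C)\big)=\pi_nZ\otimes_{K_0(\mathbb A)}K_0(\mathbb C)=\pi_nZ.$$
This is a contradiction. So the theorem holds for $\Bbbk=\mathbb A$, and Theorem 4.2 gives it for every regular $\Bbbk$. ∎

**Corollary 5.5.** *Let $\Bbbk$ be a field with any $q^{1/2}\in\Bbbk^\times$, or let $\Bbbk=\mathbb A$. Then every finitely generated projective $R_q[G]_\Bbbk$-module is stably free, every finitely generated module has a finite free resolution, and*
$$K_1(R_q[G]_\Bbbk)=\Bbbk^\times\oplus\bigoplus_{i=1}^r\mathbb Z\,[u^{(i)}].$$

*Proof.* These rings have $K_0(\Bbbk)=\mathbb Z$ and $K_1(\Bbbk)=\Bbbk^\times$. Apply Theorem 5.4 with $\beta_\emptyset=[R]$ and $\beta_{\{i\}}=[u^{(i)}]$, together with Theorem 3.4. ∎

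## References

- [BS] A. Berenstein and K. Schmidt, *Factorizable module algebras*, Int. Math. Res. Not. (2019).
- [BG] K. A. Brown and K. R. Goodearl, *A Hilbert basis theorem for quantum groups*, Bull. London Math. Soc. 29 (1997).
- [DL] C. De Concini and V. Lyubashenko, *Quantum function algebra at roots of 1*, Adv. Math. 108 (1994).
- [Dey] A. Dey, *Generalized quantum minors generate quantized coordinate rings*, arXiv:2608.08234.
- [FL] J. Fei and T. Liu, *Common crystal lattices and upper global bases for quantum cluster algebras*, arXiv:2611.38705.
- [FT] P. Feng and B. Tsygan, *Hochschild and cyclic homology of quantum groups*, Comm. Math. Phys. 140 (1991).
- [GY] K. R. Goodearl and M. Yakimov, *Integral quantum cluster structures*, Duke Math. J. 170 (2021).
- [GZ] K. R. Goodearl and J. J. Zhang, *Homological properties of quantized coordinate rings of semisimple groups*, Proc. London Math. Soc. 94 (2007).
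- [Jan] J. C. Jantzen, *Lectures on Quantum Groups*, Amer. Math. Soc., 1996.
- [Jos] A. Joseph, *Quantum Groups and Their Primitive Ideals*, Springer, 1995.
- [Kas] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993).
- [Kim] Y. Kimura, *Quantum unipotent subgroup and dual canonical basis*, Kyoto J. Math. 52 (2012).
- [LS] T. Levasseur and J. T. Stafford, *The quantum coordinate ring of the special linear group*, J. Pure Appl. Algebra 86 (1993).
- [Lev] M. Levine, *The algebraic K-theory of the classical groups and some twisted forms*, Duke Math. J. 70 (1993).
- [Lus] G. Lusztig, *Study of a Z-form of the coordinate ring of a reductive group*, J. Amer. Math. Soc. 22 (2009).
- [MR] J. C. McConnell and J. C. Robson, *Noncommutative Noetherian Rings*, Amer. Math. Soc., 2001.
- [NT] S. Neshveyev and L. Tuset, *Quantized algebras of functions on homogeneous spaces with Poisson stabilizers*, Comm. Math. Phys. 312 (2012).
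- [OQY] H. Oya, F. Qin and M. Yakimov, *Integral cluster structures on quantized coordinate rings*, arXiv:2512.05228.
- [Qui] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, Springer, 1973.
- [Tan] Q. Tang, *Quantum Laurent positivity in rank three*, arXiv:2609.30387.
- [VdB] M. Van den Bergh, *A note on graded K-theory*, Comm. Algebra 14 (1986).
- [Yak] M. Yakimov, *Invariant prime ideals in quantizations of nilpotent Lie algebras*, Proc. London Math. Soc. 101 (2010).
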